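\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\newtheorem{construction}{Construction}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Irreducible Subgroups with Few Generators:\\
A Logarithmic Bound in Every Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group of $n\times n$ matrices is irreducible if its elements have no
common nontrivial invariant subspace. We study the \emph{irreducible
generation} problem: how many of the elements must be kept in order to
retain this property? In characteristic zero the spectral methods behind
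the Alon--Roichman theorem show that $O(\log n)$ random elements of a
finite group are enough. These methods are not available in positive
characteristic. There, the general bounds we know of are those for
generating the whole group, which may take almost linearly many elements.
We prove that over every field, $(2+o(1))\log_2 n$ random elements of a
finite irreducible group generate an irreducible subgroup with high
probability. The bound depends neither on the field nor on the order of the
group, and the constant $2$ is optimal in every characteristic other than
$2$. More precisely, if the group spans an algebra of dimension $N$, then
this algebra is spanned by the words in $\log_2N+O(\log\log N)$ random
elements that use each element at most once. We also extend the logarithmic
bound to completely reducible finite groups and to infinite absolutely
irreducible groups. The proofs are elementary and do not use the
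classification of finite simple groups.
\end{abstract}

\section{Introduction}

Let $\F$ be a field and let $G\le \GL_n(\F)$ be a group of matrices. The
linear span of $G$ is called its \emph{enveloping algebra}. This algebra
determines the invariant subspaces of $G$, and it is the object on which
irreducibility tests such as the Meat-Axe operate \cite{HoltRees}. The
group is \emph{irreducible} if its only invariant subspaces are $0$ and
$\F^n$. It is \emph{minimal irreducible} if, in addition, every proper
subgroup is reducible \cite{Suprunenko}.

Suppose that $G$ is irreducible. How many of its elements are needed to
generate an irreducible subgroup? Equivalently, for finite groups, how many
generators can a minimal irreducible group require? And does it suffice to
pick the elements at random? For permutation groups, with transitivity in
place of irreducibility, the first two questions are well understood. A
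minimally transitive group of degree $n$ is generated by $\log_2 n$
elements \cite{ShepperdWiegold,NeumannVaughanLee}, and Tracey
\cite{Tracey} obtained a sharper bound in terms of the prime factorization
of $n$.

For finite matrix groups in characteristic zero there is a short route to a
logarithmic bound. Every subgroup is completely reducible, so over
$\mathbb{C}$ a subgroup is irreducible as soon as it commutes with no
nonzero matrix of trace zero. One then applies the operator Chernoff bound
to the action of $G$ by conjugation, as in the proof by Landau and Russell
\cite{LandauRussell} of the Alon--Roichman theorem \cite{AlonRoichman}.
Both steps break down in positive characteristic. There are no operator
norms, and the commutant no longer detects irreducibility. For example,
over $\F_3$ the matrices
\[
\begin{bmatrix}1&1\\0&1\end{bmatrix},\qquad
\begin{bmatrix}1&0\\0&-1\end{bmatrix}
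\]
commute only with scalars, and yet they fix a line.

What is known over a general field? One can always generate all of $G$.
Kov\'acs and Robinson \cite{KovacsRobinson} showed that
$\lfloor 3n/2\rfloor$ elements suffice for any finite completely reducible
group. No bound of this kind can be close to logarithmic. There are
transitive groups of degree $n$ that need on the order of
$n/\sqrt{\log n}$ generators \cite{KovacsNewman}, and in characteristic
other than $2$, adjoining the diagonal sign matrices to such a group gives
an irreducible group that needs at least as many. The theorems of
Erd\H{o}s and R\'enyi \cite{ErdosRenyi} and of Babai and Erd\H{o}s
\cite{BabaiErdos} cover $G$ by the subproducts of about $\log_2|G|$
elements, but $\log_2|G|$ can be as large as $n^2\log_2|\F|$. A similar gap
between the characteristics appears in the theory of dimension expanders.
Lubotzky and Zelmanov \cite{LZ} derive dimension expansion from spectral
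expansion in characteristic zero, whereas the counting arguments over
finite fields \cite{JezernikReineke} treat unrestricted random matrices
rather than elements of a prescribed group. We have not found a logarithmic
bound for the irreducible generation problem in positive characteristic in
the literature.

Our goal is to prove such a bound with the \emph{optimal leading constant}.
Call a product of some of the elements $g_1,\dots,g_t$ a \emph{read-once
word} if every $g_i$ occurs in it at most once. The order of the factors is
arbitrary, and the empty product is the identity matrix $I$. We show that
if $G$ is finite and irreducible and its enveloping algebra has dimension
$N$, then the read-once words in $\log_2N+O(\log\log N)$ random elements
span this algebra with high probability. Since $N\le n^2$, the number of
elements is at most $(2+o(1))\log_2n$.

The argument follows the doubling scheme of Erd\H{o}s and R\'enyi, with
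dimension in place of cardinality. For a subset of a group, the average
overlap with a random translate is found by counting points. A subspace has
no points to count, but the same estimate holds in every irreducible module.
The reason is that the subspace with the largest relative overlap can be
chosen canonically, and is therefore invariant. This is the principle
behind the Harder--Narasimhan filtration \cite{HN}. It has recently been
used over arbitrary fields for tensors and matrix spaces
\cite{AlmanLiPratt,LuoSongZeng}, and related results on almost invariant
subspaces appear in \cite{Wagner,KazhdanPolishchuk}.

Applied to the enveloping algebra, this estimate spends two elements on
each doubling, one on the left and one on the right. How can one element do
the work of two? Multiplying a space of matrices on the left fails to
double it only if part of the space is dense in a left ideal. We separate
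that part and let the same element, acting on the right, double the ideal.
The two gains may overlap. We control this by a potential that gives the
ideal a much larger weight than the rest of the space.

Altogether we obtain the following, over every field: 1) the span of the
subproducts of $\log_2 N+O(\log\log N)$ random group elements applied to a
nonzero vector is the whole of an irreducible module of dimension $N$, with
high probability; 2) the corresponding statement for the enveloping
algebra, with the same leading term; 3) a bound of $(2+o(1))\log_2n$ on the
number of generators of a finite minimal irreducible group, with an optimal
constant outside characteristic $2$; and 4) logarithmic bounds for
completely reducible finite groups and for infinite absolutely irreducible
groups.

Section~\ref{sec:module} treats irreducible modules and derives a first
logarithmic bound. Section~\ref{sec:algebra} states and proves the main
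theorem. The lower bounds are in Section~\ref{sec:lower}.
Section~\ref{sec:general} passes to reducible groups and to infinite
groups, and Section~\ref{sec:conclusion} lists the questions that we leave
open.

\section{Spanning an Irreducible Module}\label{sec:module}

All logarithms are to the base $2$. All vector spaces are over $\F$ and
have finite dimension. Random elements of a finite group are always uniform
and independent. We write $\cA(G)$ for the enveloping algebra of $G$.

Let a finite group $\Gamma$ act linearly on a space $U$. Given a subspace
$W_0$ and elements $\gamma_1,\gamma_2,\dots$ of $\Gamma$, put
\begin{equation}\label{eq:spin}
W_i=W_{i-1}+\gamma_iW_{i-1}.
\end{equation}
The dimension at most doubles in each step, so at least
$\log(\dim U/\dim W_0)$ steps are needed to reach $U$. For an irreducible
module, random elements come close to this limit.

\begin{theorem}\label{thm:spin}
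Let $U$ be an irreducible $\Gamma$-module of dimension $N\ge2$, let
$W_0\ne0$, and let $0<\eps<1$. If $\gamma_1,\dots,\gamma_t$ are random and
\[
t\ge\log\frac{N}{\dim W_0}+2\log\log N+3\log\frac1\eps+7,
\]
then $W_t=U$ with probability at least $1-\eps$.
\end{theorem}

It is helpful to look at one group in detail. The same group will give the
lower bound in Section~\ref{sec:lower}.

\begin{example}\label{ex:pauli}
Assume that $\F$ has characteristic other than $2$, and let $n=2^m$. Index
the standard basis of $\F^n$ by $x\in\F_2^m$. For $a,b\in\F_2^m$ define
\[
P_{a,b}\,e_x=(-1)^{b\cdot x}e_{x+a},
\]
and let $Q_m$ be the group of all matrices $\pm P_{a,b}$. Let $W$ be
spanned by the vectors $e_x$ with $x$ in a subspace of $\F_2^m$ of size
$w$. A random $\gamma\in Q_m$ satisfies $\gamma W=W$ with probability
$w/n$, and $W\cap\gamma W=0$ otherwise. Hence the average of
$\dim(W\cap\gamma W)$ is exactly $w^2/n$.
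\end{example}

The next lemma shows that no irreducible module has a larger average. We
state it for arbitrary modules, as this form is needed in
Section~\ref{sec:algebra}.

\begin{lemma}\label{lem:avg}
Let $U$ be a $\Gamma$-module and let $W\subseteq U$ be a subspace.

(i) If $\dim(W\cap J)\le\delta\dim J$ for every submodule $J$, then every
subspace $X\subseteq U$ satisfies
\[
\E_\gamma\dim(X\cap\gamma W)\le\delta\dim X.
\]

(ii) If $U$ is irreducible, then
\[
\E_\gamma\dim(W\cap\gamma W)\le\frac{(\dim W)^2}{\dim U}.
\]
\end{lemma}

\begin{IEEEproof}
(i) We may assume $U\ne0$. For any three subspaces $X,Y,Z$, the space
$(X+Y)\cap Z$ contains $(X\cap Z)+(Y\cap Z)$. Therefore
\begin{multline}\label{eq:super}
\dim((X+Y)\cap Z)+\dim(X\cap Y\cap Z)\\
\ge\dim(X\cap Z)+\dim(Y\cap Z).
\end{multline}
Put $f(X)=\E_\gamma\dim(X\cap\gamma W)$. This function takes finitely many
values, so the ratio $f(X)/\dim X$ attains a maximum $\lambda$ over the
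nonzero subspaces. Let $h(X)=f(X)-\lambda\dim X$. Then $h\le0$, and by
\eqref{eq:super}
\[
h(X+Y)+h(X\cap Y)\ge h(X)+h(Y).
\]
Thus $h(X)=h(Y)=0$ implies $h(X+Y)=0$. It follows that there is a unique
largest subspace $J$ with $h(J)=0$, and $J\neq0$. Since $h(\gamma X)=h(X)$
for all $\gamma$ and $X$, the subspace $J$ is a submodule. Hence
$\dim(J\cap\gamma W)=\dim(J\cap W)$ for every $\gamma$, and
\[
\lambda\dim J=f(J)=\dim(J\cap W)\le\delta\dim J.
\]
So $\lambda\le\delta$.

(ii) The only submodules are $0$ and $U$. Apply (i) with
$\delta=\dim W/\dim U$ and $X=W$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:spin}]
Define
\[
p_i=\frac{\dim W_i}{N},\qquad c_i=1-p_i,\qquad u_i=\frac{1}{p_i}-1.
\]
Condition on $\gamma_1,\dots,\gamma_i$, and write $p=p_i$ and
$\omega=\dim(W_i\cap\gamma_{i+1}W_i)/N$. Then $p_{i+1}=2p-\omega$ and
$0\le\omega\le p$, while $\E\,\omega\le p^2$ by Lemma~\ref{lem:avg}(ii). On
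the interval $0\le\omega\le p$ convexity gives
\[
\frac{1}{2p-\omega}\le\frac1{2p}+\frac{\omega}{2p^2}.
\]
Consequently the conditional expectations satisfy
\begin{equation}\label{eq:two}
\E\,u_{i+1}\le \frac{u_i}{2},\qquad \E\,c_{i+1}\le c_i^2.
\end{equation}

We use the first inequality for
\[
t_1=\left\lceil\log\frac{N}{\dim W_0}+3\log\frac1\eps+5\right\rceil
\]
steps. Since $u_0\le N/\dim W_0$, it gives $\E\,u_{t_1}\le\eps^3/32$. Put
$b_0=\eps^2/16$. As $c_i\le u_i$, Markov's inequality shows that
$c_{t_1}\le b_0$ except with probability at most $\eps/2$.

We use the second inequality for $t_2=\lceil2\log\log N\rceil$ further
steps. Put $b_{j+1}=b_j^{3/2}$. Given that $c_{t_1+j}\le b_j$, the
probability that $c_{t_1+j+1}>b_{j+1}$ is at most
$b_j^2/b_{j+1}=\sqrt{b_j}$. Since $b_j\le1/16$, we have
$\sqrt{b_{j+1}}\le\sqrt{b_j}/2$, so these probabilities add up to at most
$2\sqrt{b_0}=\eps/2$. Finally, $(3/2)^{t_2}\ge2^{t_2/2}\ge\log N$, and
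hence $b_{t_2}\le16^{-\log N}<1/N$.

Thus $c_{t_1+t_2}<1/N$ with probability at least $1-\eps$, and this means
that $W_{t_1+t_2}=U$. The hypothesis gives $t\ge t_1+t_2$.
\end{IEEEproof}

Now let $G\le\GL_n(\F)$ be finite and irreducible. The algebra $\cA(G)$ has
a faithful simple module, so by Wedderburn's theorem it is simple. A
subspace that is closed under left and right multiplication by $G$ is a
two-sided ideal. Hence
\begin{equation}\label{eq:bimodule}
\cA(G)\text{ is an irreducible }(G\times G)\text{-module}
\end{equation}
under the action $(g,h)\cdot x=gxh^{-1}$. Taking $W_0=\F I$ in
Theorem~\ref{thm:spin}, and using that the inverse of a random element is
random, we get a first logarithmic bound.

\begin{corollary}\label{cor:sub}
Let $N=\dim\cA(G)\geq 2$ and let
$t\ge\log N+2\log\log N+3\log(1/\eps)+7$. For random
$g_1,\dots,g_t,h_1,\dots,h_t\in G$, the products
\[
g_t^{a_t}\cdots g_1^{a_1}h_1^{a_1}\cdots h_t^{a_t},\qquad a\in\{0,1\}^t,
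\]
span $\cA(G)$ with probability at least $1-\eps$.
\end{corollary}

For $N=n^2$ the corollary uses about $4\log n$ elements. The next section
cuts this number in half.

\section{Spanning the Enveloping Algebra}\label{sec:algebra}

In this section $G\le\GL_n(\F)$ is finite and irreducible, $\cA=\cA(G)$,
and $N=\dim\cA$. The following construction produces the spanning words. It
spends one element per step until a noticeable fraction of $\cA$ is
covered, and two elements per step afterwards.

\begin{construction}\label{con}
Let $T$ and $R$ be positive integers, and let $g_1,\dots,g_{T+2R}\in G$.
Start from $M_0=\F I$. For $1\le i\le T$ put
\begin{equation}\label{eq:first}
M_i=M_{i-1}+g_iM_{i-1}+M_{i-1}g_i.
\end{equation}
Then start from $W_0=M_T$, and for $1\le j\le R$ put
\begin{equation}\label{eq:second}
W_j=W_{j-1}+g_{T+2j-1}W_{j-1}g_{T+2j}.
\end{equation}
By induction, $W_R$ is spanned by read-once words in
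$g_1,\dots,g_{T+2R}$.
\end{construction}

\begin{theorem}\label{thm:main}
Let $0<\eps<1$ and
\[
t\ge\log N+8\log(\log N+4)+10\log\frac1\eps+30.
\]
With probability at least $1-\eps$, the read-once words in $t$ random
elements of $G$ span $\cA$. In that case these elements generate an
irreducible subgroup.
\end{theorem}

The following example explains why \eqref{eq:first} multiplies on both
sides.

\begin{example}
Let $G$ be the group of signed permutation matrices, in characteristic
other than $2$. Let $C$ be the space of matrices supported on the first
column, and let $M=C+\F I$. Since $C$ is a left ideal,
$\dim(M+gM)\le\dim M+1$ for every $g$. On the other hand, with probability
$1-1/n$ the space $Cg$ is supported on a different column, so right
multiplication nearly doubles $M$. For the transpose of $M$ the roles of
the two sides are exchanged.
\end{example}

In general a subspace $M$ is partly of the first kind and partly of the
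second, and we need a canonical way to split it. Fix $0<\delta<1$. For a
subspace $M\subseteq\cA$ and a left ideal $L$ of $\cA$ define
\[
\varphi_M(L)=\dim(M\cap L)-\delta\dim L.
\]
By \eqref{eq:super},
\begin{equation}\label{eq:phi}
\varphi_M(L+L')+\varphi_M(L\cap L')\ge\varphi_M(L)+\varphi_M(L').
\end{equation}
Hence a sum of maximizers of $\varphi_M$ is again a maximizer. We denote
the largest maximizer by $L(M)$ and call it the \emph{dense ideal} of $M$.

\begin{lemma}\label{lem:dense}
Let $L=L(M)$, and let $\overline M$ be the image of $M$ in the left module
$\cA/L$. Then:

(i) $\dim M\ge\delta\dim L$.

(ii) $\dim(\overline M\cap J)\le\delta\dim J$ for every submodule $J$ of
$\cA/L$.

(iii) $L(Mg)=Lg$ for every $g\in G$.

(iv) If $M\subseteq M'$, then $L\subseteq L(M')$.
\end{lemma}

\begin{IEEEproof}
(i) follows from $\varphi_M(L)\ge\varphi_M(0)=0$.

(ii) Write $J=K/L$ for a left ideal $K\supseteq L$. Then
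$\overline M\cap J$ is the image of $M\cap K$. Its dimension is
$\dim(M\cap K)-\dim(M\cap L)$, which is at most $\delta\dim J$ because
$\varphi_M(K)\le\varphi_M(L)$.

(iii) Right multiplication by $g$ is an automorphism of $\cA$ as a left
module.

(iv) Put $L'=L(M')$. The quotient $(M\cap L)/(M\cap L\cap L')$ embeds in
$(M'\cap L)/(M'\cap L\cap L')$. Therefore
\[
\varphi_{M'}(L)-\varphi_{M'}(L\cap L')\ge
\varphi_M(L)-\varphi_M(L\cap L')\ge0.
\]
Now \eqref{eq:phi} gives $\varphi_{M'}(L+L')\ge\varphi_{M'}(L')$. Since
$L'$ is the largest maximizer, $L\subseteq L'$.
\end{IEEEproof}

We measure progress by the \emph{potential}
\[
Z(M)=s+\frac{y}{\delta},
\]
where $y=\dim L(M)$ and $s=\dim\overline M$. The next lemma says that one
random element nearly doubles the potential, as long as the dense ideal is
small.

\begin{lemma}\label{lem:step}
Let $M\ne0$ and $M'=M+gM+Mg$, where $g\in G$. There is a number
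$x=x(M,g)\in[0,1]$ such that
\[
\log Z(M')\ge\log Z(M)+1-x.
\]
If $\dim L(M)\le\delta N$, then $\E_g\,x\le2\delta$.
\end{lemma}

\begin{IEEEproof}
Let $L,s,y,Z$ refer to $M$, and let $L',s',y',Z'$ refer to $M'$. Note that
$Z\ge s+y=\dim(M+L)\ge1$. Define the two overlaps
\[
\xi=\dim(\overline M\cap g\overline M),\qquad\eta=\dim(L\cap Lg).
\]
Since $M'$ contains $M$ and $Mg$, Lemma~\ref{lem:dense}(iii) and (iv) give
$L'\supseteq L+Lg$. Hence
\begin{equation}\label{eq:y}
y'\ge2y-\eta.
\end{equation}
Moreover $M'+L'\supseteq M+gM+L$, and so
\begin{equation}\label{eq:s}
s'+y'\ge y+\dim(\overline M+g\overline M)=y+2s-\xi.
\end{equation}
Adding $\delta^{-1}-1$ times \eqref{eq:y} to \eqref{eq:s} we obtain
\[
Z'\ge2Z-\Delta,\qquad\text{where }\ \Delta=y+\xi+(\delta^{-1}-1)\eta.
\]
From $\xi\le s$ and $\eta\le y$ we get $0\le\Delta\le Z$. Put $x=\Delta/Z$.
By concavity $\log(2-x)\ge1-x$ on $[0,1]$, which proves the first claim.

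For the second claim, Lemma~\ref{lem:dense}(ii) allows us to apply
Lemma~\ref{lem:avg}(i) to the $G$-module $\cA/L$ with
$W=X=\overline M$. This gives $\E\,\xi\le\delta s$. Next, $L$ is a left
ideal, so its translate by $(g',h)\in G\times G$ is $Lh^{-1}$. By
\eqref{eq:bimodule} and Lemma~\ref{lem:avg}(ii),
$\E\,\eta\le y^2/N\le\delta y$. Therefore
\[
\E\,\Delta\le y+\delta s+y\le2\delta\Bigl(s+\frac y\delta\Bigr)=2\delta Z.
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
If $N=1$ the empty word spans $\cA$, so assume $N\ge2$. Run
Construction~\ref{con} on random elements with
\begin{align*}
T&=\lceil\log N\rceil+3,\qquad\delta=\frac{\eps}{2T},\\
R&=\left\lceil\log\frac1{\delta^2}+2\log\log N+3\log\frac2\eps+7
\right\rceil.
\end{align*}

We first show that $\dim M_T\geq\delta^2N$ except with probability at most
$\eps/2$. For $0\le i<T$, let $x_i=x(M_i,g_{i+1})$ if
$\dim L(M_i)\le\delta N$, and let $x_i=0$ otherwise. The element $g_{i+1}$
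is independent of $M_i$, so $\E\,x_i\le2\delta$ by Lemma~\ref{lem:step}.

Suppose that $\dim M_T<\delta^2N$. Since $M_i\subseteq M_T$,
Lemma~\ref{lem:dense}(i) gives $\dim L(M_i)<\delta N$ for all $i\le T$. In
particular $Z(M_T)\le2N$. As $Z(M_0)\ge1$, Lemma~\ref{lem:step} yields
\[
\sum_{i=0}^{T-1}x_i\ge T-\log Z(M_T)\ge T-\log N-1\ge2.
\]
The sum is nonnegative and has expectation at most $2\delta T$. By Markov's
inequality this event has probability at most $\delta T=\eps/2$.

Now condition on $g_1,\dots,g_T$ with $\dim M_T\geq\delta^2N$. The
recursion \eqref{eq:second} is \eqref{eq:spin} for the module in
\eqref{eq:bimodule}, with the random elements
$\gamma_j=(g_{T+2j-1},g_{T+2j}^{-1})$. By Theorem~\ref{thm:spin} and the
choice of $R$, we have $W_R=\cA$ except with probability at most $\eps/2$.

It remains to count the elements. Since
$\log(1/\delta)=1+\log T+\log(1/\eps)$ and $\log N\le T$,
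\[
R\le4\log T+5\log\frac1\eps+13.
\]
Together with $T\le\log N+4$ this gives $T+2R\le t$. Finally, a subspace
that is invariant under $g_1,\dots,g_t$ is invariant under all words in
them. It is then invariant under $\cA$, and so it is $0$ or $\F^n$.
\end{IEEEproof}

Taking $\eps=1/2$ and using $N\le n^2$ answers the first questions of the
introduction.

\begin{corollary}\label{cor:minimal}
For $n\ge2$ and any field $\F$, every finite irreducible subgroup of
$\GL_n(\F)$ has an irreducible subgroup with at most
\[
2\log n+8\log\log n+O(1)
\]
generators, where the implied constant is absolute. In particular, this
number bounds the minimum number of generators of a finite minimal
irreducible group.
\end{corollary}

\textbf{Remark:} With $\eps=1/\log n$ and $n>2$, Theorem~\ref{thm:main}
shows that $2\log n+O(\log\log n)$ random elements succeed with probability
tending to $1$. With $\eps=n^{-c}$ for a constant $c$, it still needs only
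$O(\log n)$ elements. In both cases the spanning words have length
$O(\log n)$.

\section{Lower Bounds}\label{sec:lower}

We return to the extraspecial group $Q_m$ of Example~\ref{ex:pauli}. Its
properties are standard, and we include the proof for completeness. It
shows that the leading terms in Theorem~\ref{thm:main} and
Corollary~\ref{cor:minimal} cannot be lowered, even if the elements are
chosen with care and all words in them are allowed.

\begin{theorem}\label{thm:lower}
Let $\F$ have characteristic other than $2$, and let $n=2^m$ with $m\ge1$.
Then $\dim\cA(Q_m)=n^2$, and any $t$ elements of $Q_m$ generate an algebra
of dimension at most $2^t$. If $\F$ is algebraically closed, then $Q_m$ is
a minimal irreducible group that needs $2\log n$ generators.
\end{theorem}

\begin{IEEEproof}
We have $P_{a,b}P_{a',b'}=\pm P_{a+a',b+b'}$. The trace of $P_{a,b}$ is $0$
for $(a,b)\ne(0,0)$, and the trace of $P_{0,0}$ is $n$, which is nonzero in
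$\F$. Thus the $n^2$ matrices $P_{a,b}$ have a nonsingular Gram matrix for
the trace form, and they are linearly independent.

The map $\pm P_{a,b}\mapsto(a,b)$ is a homomorphism onto $\F_2^{2m}$, and
the dimension of the enveloping algebra of a subgroup equals the size of
its image. For a subgroup with $t$ generators this size is at most $2^t$.

Over an algebraically closed field an irreducible subgroup spans the full
matrix algebra, by Burnside's theorem. Its image is then all of
$\F_2^{2m}$, so it needs $2m$ generators. It also contains two
anticommuting matrices, hence their commutator $-I$, and so it equals
$Q_m$.
\end{IEEEproof}

\textbf{Remark:} In characteristic $2$, replace $\F_2^m$ by $\F_3^m$ and
$-1$ by a primitive cube root of unity. The same proof gives groups of
degree $n=3^m$ whose irreducible subgroups need $2\log_3n>1.26\log n$
generators over an algebraically closed field. So the logarithmic order of
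growth is optimal in this characteristic as well.

\section{Generalization to Other Matrix Groups}\label{sec:general}

So far the group was both irreducible and finite. In this section we relax
each of these assumptions in turn.

\subsection{Reducible Groups}

The enveloping algebra of a reducible group may need many generators. For
example, for even $n$ the matrices
$\left[\begin{smallmatrix}I&X\\0&I\end{smallmatrix}\right]$ with
$n/2\times n/2$ blocks over a prime field form a finite group, and $n^2/4$
of them are needed to generate its enveloping algebra. The obstacle lies
entirely in the Jacobson radical.

\begin{theorem}\label{thm:reducible}
There is an absolute constant $C$ with the following property. Let
$n\ge2$ and $0<\eps<1$, let $G\le\GL_n(\F)$ be finite, and let $J$ be the
radical of $\cA(G)$. If $t\ge C\log(n/\eps)$, then with probability at
least $1-\eps$ the images of $t$ random elements of $G$ generate the
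algebra $\cA(G)/J$. In particular, if $G$ is completely reducible, then
these elements generate $\cA(G)$.
\end{theorem}

\begin{IEEEproof}
Write $\cA(G)/J=\cA_1\times\dots\times\cA_k$ with simple factors. Since
$\F^n$ is a faithful module, each $\cA_i$ is the enveloping algebra of the
action of $G$ on a composition factor of $\F^n$, and $k\le n$. A random
element of $G$ has a uniform image in each of these actions. Apply
Theorem~\ref{thm:main} to each of them with error $\eps/(2n)$. Except with
probability at most $\eps/2$, the first $O(\log(n/\eps))$ elements generate
a subalgebra that projects onto every $\cA_i$. Assume that this happens.

Fix $i\ne j$, and let $\cB$ be the projection of this subalgebra to
$\cA_i\times\cA_j$. The kernel of $\cB\to\cA_i$ is an ideal of $\cA_j$.
Hence either $\cB=\cA_i\times\cA_j$, or $\cB\to\cA_i$ is an isomorphism.
For the same reason, in the second case the only subalgebra that properly
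contains $\cB$ is $\cA_i\times\cA_j$. Also, in the second case the elements
of $G$ whose image lies in $\cB$ form a proper subgroup, because $G$ spans
$\cA_i\times\cA_j$. So each further random element completes this pair with
probability at least $1/2$.

There are at most $n^2/2$ pairs. After $\lceil\log(n^2/\eps)\rceil$ further
elements, all of them are complete except with probability at most
$\eps/2$. The kernels of the projections of the generated subalgebra onto
the factors $\cA_i$ are then distinct maximal two-sided ideals. By the
Chinese remainder theorem the subalgebra is the whole product.

If $G$ is completely reducible, then $J$ annihilates $\F^n$, so $J=0$.
\end{IEEEproof}

For completely reducible groups this contrasts with the bound
$\lfloor3n/2\rfloor$ of \cite{KovacsRobinson}. The group may need linearly
many generators, as the group of diagonal sign matrices does, while its
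enveloping algebra needs only logarithmically many.

\subsection{Infinite Groups}

An infinite group has no uniform distribution, but the existence statement
survives. Recall that $G\le\GL_n(\F)$ is \emph{absolutely irreducible} if
it is irreducible over the algebraic closure of $\F$. By Burnside's theorem
this means that $G$ spans the full matrix algebra.

\begin{theorem}\label{thm:infinite}
Let $n\ge2$, and let $G\le\GL_n(\F)$ be absolutely irreducible, finite or
infinite. There are at most $2\log n+8\log\log n+O(1)$ elements of $G$
whose read-once words span the full matrix algebra. In particular, they
generate an absolutely irreducible subgroup.
\end{theorem}

Since the bound of Theorem~\ref{thm:main} does not depend on the field, we
can deduce this by reduction to a finite field. The details are in the
Appendix.

\section{Concluding Remarks}\label{sec:conclusion}

We have shown that over every field, $(2+o(1))\log n$ random elements of a
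finite irreducible matrix group generate its enveloping algebra with high
probability. This determines the largest number of generators that a finite
minimal irreducible group of degree at most $n$ can need, up to an additive
term $O(\log\log n)$, over every algebraically closed field of
characteristic other than $2$.

Two gaps remain in the count. We do not know whether the term
$O(\log\log n)$ can be removed from Corollary~\ref{cor:minimal}. It is
natural to ask whether $2\log n$ generators always suffice. In
characteristic $2$ we have only located the leading constant between
$2/\log3$ and $2$.

Another direction concerns expansion. In characteristic zero, $O(\log n)$
random elements also enlarge every subspace of dimension at most $n/2$ by a
constant factor. Lemma~\ref{lem:avg} gives such an enlargement on average
for each fixed subspace, over any field. Our proofs, however, follow a
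single growing subspace, and they do not control all subspaces at once.
Whether $O(\log n)$ random elements of every finite irreducible group form
a dimension expander in positive characteristic is left open.

\appendix[Proof of Theorem~\ref{thm:infinite}]

We use the specialization method of Mal'cev \cite{Malcev}. It rests on the
fact that a field that is finitely generated as a ring is finite.

Choose $h_1,\dots,h_{n^2}\in G$ that form a basis of the matrix algebra.
Let $D\ne0$ be the determinant of the $n^2\times n^2$ matrix whose rows
list their entries. Let $S$ be the subring of $\F$ generated by $D^{-1}$
and by the entries of all $h_i$ and $h_i^{-1}$. Choose a maximal ideal
$\mathfrak m$ of $S$. Then $S/\mathfrak m$ is a finite field.

The group $G_0$ generated by $h_1,\dots,h_{n^2}$ lies in $\GL_n(S)$. Let
$\overline G_0$ be its image in $\GL_n(S/\mathfrak m)$. Since $D$ is a unit
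of $S$, the images of the $h_i$ span the full matrix algebra over
$S/\mathfrak m$. Thus $\overline G_0$ is a finite irreducible group with
$N=n^2$.

By Theorem~\ref{thm:main} with $\eps=1/2$, there are elements
$\overline g_1,\dots,\overline g_t$ of $\overline G_0$, with
$t\le2\log n+8\log\log n+O(1)$, such that some $n^2$ read-once words in
them are linearly independent. Lift these elements to
$g_1,\dots,g_t\in G_0$. The determinant formed from the entries of the same
$n^2$ words in the $g_i$ is nonzero modulo $\mathfrak m$, so it is nonzero
in $\F$. These words therefore span the full matrix algebra over $\F$.
\hfill\IEEEQED

\end{document}
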